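\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\opi}{\overline{\pi}}
\newcommand{\cuteq}{\sqsubseteq}
\newcommand{\Des}{\operatorname{D}_R}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lead}{\operatorname{Lead}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\lc}[2]{{}^{#2}\!#1}
\newcommand{\HW}{\mathcal{H}W^{(w)}}

\title{The simple modules of the biHecke monoid via leading terms}
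\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sorting and antisorting operators on a finite Coxeter group $W$ generate its biHecke monoid. Hivert, Schilling and Thi\'ery showed that this monoid has $|W|$ simple modules, and realized them as explicit quotients of modules $T_w$ carried by intervals of right weak order. We give a short proof of their theorem, over any field, from textbook properties of Coxeter groups. The main step is that a maximal leading term of a submodule of $T_w$ is a cutting point of $w$. The structure of the $w$-biHecke algebra, on which the original proof rests, becomes a corollary.

\medskip\noindent\textbf{R\'esum\'e.}
Nous donnons une preuve courte de la description, due \`a Hivert, Schilling et Thi\'ery, des modules simples du mono\"ide de biHecke. Elle repose sur le fait que tout terme dominant maximal d'un sous-module de $T_w$ est un point de coupure de $w$.
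\end{abstract}

\section{Introduction}

One step of bubble sort puts two adjacent letters of a permutation in increasing order, and one step of antisort puts them in decreasing order. Both kinds of steps make sense in a finite Coxeter group $W$, and each kind generates a copy of the $0$-Hecke monoid. Hivert and Thi\'ery~\cite{HT} studied the algebra of operators which the two kinds generate together. The corresponding monoid $M$, the \emph{biHecke monoid}, was introduced by Hivert, Schilling and Thi\'ery~\cite{HST1}. Their main theorem says that $M$ has one simple module $S_w$ for each $w\in W$, and that $S_w$ is the quotient of a \emph{translation module} $T_w$ by antisymmetric submodules attached to the \emph{blocks} of $w$.

The theorem is announced in~\cite[Theorem~6.1]{HST1} and proved in~\cite[Theorem~7.1]{HST2}; we know of no other proof. There, the simple modules are counted by showing that $M$ is aperiodic, classifying its regular $\mathcal J$-classes, and applying Clifford--Munn--Ponizovski\u{\i} theory. The harder task is to show that the proposed quotients are simple. This is done by determining the whole image $\HW$ of $\K M$ in $\End(T_w)$, which calls for the theory of the cutting poset and for the construction of a Bruhat-triangular basis of $\HW$.

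In this paper we examine a single vector instead. Given a submodule of $T_w$, take a vector in it whose leading term $u$ is maximal in right order. Maximality forces its coefficients to alternate in sign along a chain from $u$ to $w$, and this forces $u$ to be a cutting point of $w$. Counting leading terms then identifies the maximal submodule of $T_w$. The argument uses no structure theory of monoids, no basis of $\HW$, and no lattice property of blocks. It does not even use that cutting is a transitive relation.

The objects below all come from~\cite{HST1,HST2}. So do, in substance, the preparatory results: Lemma~\ref{lemma.tiling}, Section~\ref{section.M}, and Propositions~\ref{proposition.model} and~\ref{proposition.P}. We prove them all here, so that no result of those papers is assumed. What is new is Proposition~\ref{proposition.key}, its proof through Lemma~\ref{lemma.extension}, and the deduction of the theorem from it. Its closest antecedent is the triangular family of~\cite[Proposition~5.9]{HST1}, which also expresses that one can move upward from an element that is not a cutting point.

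The rest of the introduction fixes notation and lists the facts that we take for granted.

\subsection{Coxeter groups}

Let $W$ be a finite Coxeter group with simple reflections $(s_i)_{i\in I}$, length function $\ell$, and longest element $w_0$. Recall that $\ell(w_0x)=\ell(w_0)-\ell(x)$. A product $xy$ is \emph{reduced} if $\ell(xy)=\ell(x)+\ell(y)$; in this case $x\le_R xy$ in \emph{right order} and $y\le_L xy$ in \emph{left order}. Both orders are contained in Bruhat order $\le_B$. Set $\Des(x):=\{i\mid \ell(xs_i)<\ell(x)\}$, so that $x\le_L y$ implies $\Des(x)\subseteq\Des(y)$.

All reduced words for $x$ use the same set of letters $\cont(x)$, and $x$ lies in $W_J:=\langle s_j\mid j\in J\rangle$ exactly when $\cont(x)\subseteq J$. The cosets $W_Jx$ and $xW_K$ have unique shortest elements $\lc{x}{J}$ and $x^K$. These form the sets $\lc{W}{J}$ and $W^K=\{x\mid\Des(x)\cap K=\emptyset\}$. All products in $W_J\cdot\lc{W}{J}$ and in $W^K\cdot W_K$ are reduced, and we write $x=x_J\,\lc{x}{J}$.

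We need five more standard facts; see~\cite[Chapters~1--3]{BB}, and~\cite[Lemma~2.1.2]{GP} for (C4).
\begin{enumerate}[({C}1)]
\item \emph{Exchange.} If $i\in\Des(x)$, any reduced word for $x$ becomes one for $xs_i$ upon deleting a suitable letter. In particular, if $x<_L s_jx$ and $i\in\Des(s_jx)\setminus\Des(x)$, then $s_jx=xs_i$.
\item \emph{Lifting.} If $x\le_B y$ and $i\in\Des(y)\setminus\Des(x)$, then $xs_i\le_B y$ and $x\le_B ys_i$.
\item The map $x\mapsto x^K$ preserves Bruhat order.
\item \emph{Deodhar's lemma.} If $y\in\lc{W}{J}$, then either $ys_i\in\lc{W}{J}$, or $ys_i=s_jy$ for some $j\in J$.
\item Let $\Inv(x)$ be the set of reflections $r$ with $\ell(rx)<\ell(x)$. Then $x\le_R y$ if and only if $\Inv(x)\subseteq\Inv(y)$. If $xy$ is reduced, then $\Inv(xy)=\Inv(x)\sqcup x\Inv(y)x^{-1}$. The set $\Inv(x)$ is contained in $W_J$ if $x\in W_J$, and is disjoint from $W_J$ if $x\in\lc{W}{J}$.
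\end{enumerate}

\subsection{The $0$-Hecke and biHecke monoids}

For $x\in W$, let $x.\pi_i$ be the longer and $x.\opi_i$ the shorter of $x$ and $xs_i$. Functions act on the right. Each of the families $(\pi_i)$ and $(\opi_i)$ satisfies the braid relations, so products along a reduced word for $a$ define operators $\pi_a$ and $\opi_a$. We abbreviate $d_a:=\opi_{a^{-1}}$. Then
\begin{equation}\label{equation.translate}
  z.\pi_a=za\quad\text{and}\quad (za).d_a=z\qquad\text{whenever $za$ is reduced.}
\end{equation}

\begin{definition}
The \emph{biHecke monoid} $M=M(W)$ is the monoid of maps $W\to W$ generated by the $\pi_i$ and $\opi_i$ for $i\in I$.
\end{definition}

By a module we mean a right $\K M$-module, where $\K$ is an arbitrary field.

\subsection{Outline}

Sections~\ref{section.blocks} and~\ref{section.M} contain three short lemmas each, on blocks and on $M$ respectively. In Section~\ref{section.T} we construct $T_w$ and its antisymmetric submodules, and prove the statement on leading terms. In Section~\ref{section.representations} we deduce the main result, Theorem~\ref{theorem.main}, and then recover the structure of $\HW$.

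\section{Blocks and cutting points}\label{section.blocks}

We first recall blocks and the way they factor an interval of right order. We then show how a cutting point passes from an element to one that covers it.

\subsection{Blocks and tilings}

\begin{definition}
A subset $J\subseteq I$ is a \emph{left block} of $w$ if $W_Jw=wW_K$ for some $K\subseteq I$. It is \emph{reduced} if $J=\cont(w_J)$. The shortest element $v=\lc{w}{J}=w^K$ of this coset is a \emph{cutting point} of $w$, and we write $v\cuteq w$.
\end{definition}

In this situation $v\le_L w$, $v\le_R w$, and $v^{-1}W_Jv=W_K$. If $av=vb$ with $a\in W_J$ and $b\in W_K$, then both products are reduced, so $\ell(a)=\ell(b)$. Thus $v^{-1}s_jv$ is a simple reflection for each $j\in J$, and $\cont(w_J)$ is again a left block of $w$ with cutting point $v$. Hence every cutting point comes from a reduced left block.

\begin{lemma}\label{lemma.inclusion}
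If $J$ and $J'$ are reduced left blocks of $w$ and $\lc{w}{J'}\le_R\lc{w}{J}$, then $J\subseteq J'$.
\end{lemma}

\begin{proof}
Put $u=\lc{w}{J'}$ and $v=\lc{w}{J}$, and write $W_{J'}w=uW_{K'}$. Since $u\le_R v\le_R w$, the element $u^{-1}v$ is a prefix of $u^{-1}w\in W_{K'}$. So $v\in W_{J'}w$, that is, $w_J=wv^{-1}\in W_{J'}$.
\end{proof}

\begin{lemma}\label{lemma.tiling}
Let $J$ be a left block of $w$ and $v=\lc{w}{J}$. For $a\in W_J$ and $y\in\lc{W}{J}$, we have $ay\le_R w$ if and only if $a\le_R w_J$ and $y\le_R v$.
\end{lemma}

\begin{proof}
By (C5), the parts of $\Inv(ay)$ inside and outside $W_J$ are $\Inv(a)$ and $a\Inv(y)a^{-1}$. Writing $av=vb$ with $b\in W_K$, we also have $\Inv(av)=\Inv(v)\sqcup v\Inv(b)v^{-1}$, whose part outside $W_J$ is $\Inv(v)$. So $\Inv(v)$ is stable under conjugation by $W_J$, and the two parts of $\Inv(w)$ are $\Inv(w_J)$ and $\Inv(v)$. Therefore $\Inv(ay)\subseteq\Inv(w)$ amounts to $\Inv(a)\subseteq\Inv(w_J)$ and $\Inv(y)\subseteq\Inv(v)$.
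\end{proof}

\subsection{Extending a block}

\begin{lemma}\label{lemma.extension}
If $u\cuteq x$, $i\notin\Des(x)$, and $u\le_L xs_i$, then $u\cuteq xs_i$.
\end{lemma}

\begin{proof}
Let $W_Ju=uW_K$ be the coset witnessing $u\cuteq x$, and write $xs_i=au$, a reduced product. Since $u\le_L x$, we have $i\notin\Des(u)$. So when (C1) is applied to a reduced word for $a$ followed by one for $u$, the deleted letter $j$ belongs to $a$. What remains of $a$ is a reduced word for $xu^{-1}\in W_J$. Hence $a\in W_Js_jW_J$, and $W_{J\cup\{j\}}$ is generated by $W_J$ and $a$. Now $u^{-1}W_Ju=W_K$ and $u^{-1}au=(u^{-1}x)s_i\in W_Ks_i$, so
\[
  W_{J\cup\{j\}}\,u=u\,W_{K\cup\{i\}}.
\]
This coset contains $xs_i$. Its shortest element is $u$, because $\Des(u)$ does not meet $K\cup\{i\}$.
\end{proof}

\section{The combinatorics of $M(W)$}\label{section.M}

This section collects what we need about the elements of $M$ as functions on $W$. Put $E_w:=d_w\pi_w$; this is the element $e_{w,w_0}$ of~\cite{HST1}.

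\subsection{Left order and Bruhat order}

\begin{lemma}\label{lemma.left}
Every $f\in M$ preserves left order. In particular, its image lies in $[1.f,w_0.f]_L$.
\end{lemma}

\begin{proof}
Take $g\in\{\pi_i,\opi_i\}$ and a cover $x<_L y=s_jx$. If $i$ is a descent of both or of neither, then $y.g=s_j(x.g)$ covers $x.g$. Otherwise $y=xs_i$ by (C1), and $x.g=y.g$.
\end{proof}

\begin{lemma}\label{lemma.E}
For all $x,y\in W$, we have $y\le_L x.E_y$ and $x\le_B x.E_y$.
\end{lemma}

\begin{proof}
The first relation follows from $1.E_y=y$ and Lemma~\ref{lemma.left}. If $x.\opi_i\le_B z$, then (C2) applied to $x.\opi_i\le_B z.\pi_i$ gives $x\le_B z.\pi_i$. By iteration, $x.d_y\le_B z$ implies $x\le_B z.\pi_y$. Take $z=x.d_y$.
\end{proof}

\subsection{Image sets and height}

The \emph{rank} of $f\in M$ is the size of its image, and its \emph{height} is $h(f):=\ell(w_0.f)-\ell(1.f)$. Let $w\in W$ and $t=w_0w^{-1}$. For $z\le_L t$ the product $zw$ is reduced, so $(zw).d_w=z$. As $1.d_w=1$ and $w_0.d_w=t$, Lemma~\ref{lemma.left} shows that
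\begin{equation}\label{equation.image}
  \text{$d_w$ has image $[1,t]_L$ and height $\ell(t)$.}
\end{equation}

\begin{lemma}\label{lemma.height}
Every $f\in M$ lies in $Md_wM$ for some $w$ with $h(d_w)=h(f)$.
\end{lemma}

\begin{proof}
Put $a=1.f$, $t=(w_0.f)a^{-1}$, and $w=t^{-1}w_0$. By Lemma~\ref{lemma.left}, $h(f)=\ell(t)=h(d_w)$, and every value of $f$ is a reduced product $za$ with $z\le_L t$. By~\eqref{equation.translate}, the operators $d_a,\pi_w,d_w,\pi_a$ send it successively to $z$, $zw$, $z$, $za$. Hence $f=f\,d_a\pi_w\,d_w\,\pi_a$.
\end{proof}

\section{Translation modules and their submodules}\label{section.T}

We describe $T_w$ in Section~\ref{subsection.T} and exhibit some submodules in Section~\ref{subsection.P}. In Section~\ref{subsection.lead} we constrain the leading terms of an arbitrary submodule.

\subsection{Translation modules}\label{subsection.T}

\begin{definition}
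The \emph{translation module} $T_w$ is the quotient of $\K E_wM$ by the span of the elements of $E_wM$ whose rank is smaller than that of $E_w$.
\end{definition}

Fix $w$, and put $f_u:=d_w\pi_u$ for $u\le_R w$. Thus $f_1=d_w$, $f_w=E_w$, and $1.f_u=u$.

\begin{proposition}\label{proposition.model}
All the $f_u$ have the same rank and height as $d_w$. Let $g\in\{\pi_i,\opi_i\}$. If $us_i\le_R w$, then $f_ug=f_{u.g}$. Otherwise $f_ug$ has smaller rank and smaller height than $d_w$.
\end{proposition}

\begin{proof}
Let $t=w_0w^{-1}$. For $u\in W$ we have $\ell(tu)=\ell(w_0)-\ell(u^{-1}w)$, so $tu$ is reduced if and only if $u\le_R w$. In that case $zu$ is reduced for all $z\le_L t$. By~\eqref{equation.translate} and~\eqref{equation.image}, we then have $x.f_u=(x.d_w)u$ for all $x$, which gives the first claim.

If also $us_i\le_R w$, then for each $z\le_L t$ we have $i\in\Des(zu)$ exactly when $i\in\Des(u)$. Hence $f_ug=f_{u.g}$.

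Otherwise $i\notin\Des(u)$, and $i\in\Des(tu)$ because $t\cdot us_i$ is not reduced. So $g$ either raises $u=1.f_u$ or lowers $tu=w_0.f_u$, and fixes the other; the height drops. The image $[1,t]_Lu$ of $f_u$ contains a saturated left chain from $u$ to $tu$. At some step of this chain $i$ becomes a descent, and by (C1) that step goes from some $x$ to $xs_i$. Since $g$ identifies $x$ and $xs_i$, the rank drops.
\end{proof}

Right multiplication never increases rank, and each $f_u$ is reached from $f_w$ by operators $\opi_i$. So the $f_u$ form a basis of $T_w$, and $f_w$ generates $T_w$. We write $u$ for the class of $f_u$, and $*$ for the action on $T_w$:
\begin{equation}\label{equation.action}
  u*g=\begin{cases} u.g&\text{if $us_i\le_R w$,}\\ 0&\text{otherwise,}\end{cases}
  \qquad\text{for } g\in\{\pi_i,\opi_i\}.
\end{equation}
Consequently $u*f$ is $u.f$ or $0$, for every $f\in M$. Moreover $u*E_u=u$, since $E_u$ moves $u$ down to $1$ and back up through prefixes of $u$.

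\begin{corollary}\label{corollary.top}
A submodule of $T_w$ is proper if and only if $E_w$ annihilates it. Hence $T_w$ has a unique maximal submodule, and $E_w$ does not annihilate the simple quotient.
\end{corollary}

\begin{proof}
The only $x\le_R w$ with $w\le_L x$ is $w$. So $T_w*E_w=\K w$ by Lemma~\ref{lemma.E}, and a submodule not annihilated by $E_w$ contains the generator $w$. The sum of all proper submodules is thus annihilated by $E_w$, and does not contain $w=w*E_w$.
\end{proof}

We denote the simple quotient of $T_w$ by $S_w$.

\subsection{Antisymmetric submodules}\label{subsection.P}

For $\varphi\in T_w$, let $\varphi(x)$ be the coefficient of $x$, and let $\supp\varphi:=\{x\mid\varphi(x)\ne0\}$.

\begin{definition}\label{definition.P}
For a reduced left block $J$ of $w$, let $P^{(w)}_J$ be the space of all $\varphi\in T_w$ such that $\varphi(ax)=(-1)^{\ell(a)}\varphi(x)$ whenever $a\in W_J$ and $x,ax\in[1,w]_R$. Set
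\[
  S^{(w)}_J:=P^{(w)}_J\Big/\sum_{J'\supsetneq J}P^{(w)}_{J'},
\]
where $J'$ runs over reduced left blocks of $w$. Note that $P^{(w)}_\emptyset=T_w$.
\end{definition}

\begin{proposition}\label{proposition.P}
Let $J$ be a reduced left block of $w$ and $v=\lc{w}{J}$. The vectors
\[
  p_y:=\sum_{a\le_R w_J}(-1)^{\ell(a)}\,ay,\qquad y\le_R v,
\]
form a basis of $P^{(w)}_J$. This space is a submodule, and $y\mapsto p_y$ is an isomorphism $T_v\to P^{(w)}_J$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma.tiling}, the cosets $W_Jy$ cut $[1,w]_R$ into the sets $[1,w_J]_R\,y$ with $y\le_R v$. This gives the basis. Now take $y\le_R v$ and $g\in\{\pi_i,\opi_i\}$, and apply (C4).

Suppose $ys_i\in\lc{W}{J}$, and let $a\le_R w_J$. Then $(ay).g=a(y.g)$, and $ays_i\le_R w$ if and only if $ys_i\le_R v$. So $p_y*g$ is $p_{y.g}$ if $ys_i\le_R v$ and $0$ otherwise, as in $T_v$.

Suppose $ys_i=s_jy$ with $j\in J$. Then $ys_i\not\le_R v$, so $y*g=0$ in $T_v$. In $p_y$, the term $ay$ is annihilated by $g$ unless $ays_i=as_jy$ is also a term. In that case the two terms have opposite signs and the same image. So $p_y*g=0$.
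\end{proof}

\begin{remark}
Two formulas of the extended abstract~\cite{HST1} must be read as above. First, in its Proposition~5.3 the operator $\opi_i$ should annihilate $f_u$ when $us_i\not\le_R w$, since the rank drops. Second, its Definition~5.6 phrases antisymmetry with the generators of $W_J$. It is not enough to compare only pairs $x,s_jx$ inside the interval: for $w=s_1s_2\in\mathfrak S_3$ and $J=\{1,2\}$ this would give the span of $1-s_1$ and $w$, which is not a submodule. This is why Definition~\ref{definition.P} uses all of $W_J$.
\end{remark}

\subsection{Leading terms}\label{subsection.lead}

\begin{definition}
For a submodule $N$ of $T_w$, let $\Lead(N)$ be the set of all $u$ that are Bruhat-minimal in $\supp\varphi$ for some $\varphi\in N$.
\end{definition}

\begin{lemma}\label{lemma.lead}
For each $u\in\Lead(N)$ there is $\varphi\in N*E_u$ with $u\in\supp\varphi\subseteq[u,w_0]_L$. Furthermore, $|\Lead(N)|=\dim N$.
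\end{lemma}

\begin{proof}
Let $u$ be Bruhat-minimal in the support of $\psi\in N$, and put $\varphi=\psi*E_u$. By Lemma~\ref{lemma.E}, $\supp\varphi\subseteq[u,w_0]_L$, and $x*E_u=u$ forces $x\le_B u$. Since $u*E_u=u$, we get $\varphi(u)=\psi(u)\neq0$.

Now list $[1,w]_R$ along a linear extension of Bruhat order. By the first claim, $\Lead(N)$ is the set of positions at which a vector of $N$ has its first nonzero coefficient. By Gaussian elimination there are $\dim N$ such positions.
\end{proof}

For instance, $y$ is the minimum of $\supp p_y$, so
\begin{equation}\label{equation.leadP}
  \Lead\bigl(P^{(w)}_J\bigr)=[1,\lc{w}{J}]_R.
\end{equation}
We come to the main step.

\begin{proposition}\label{proposition.key}
Let $N$ be a submodule of $T_w$, and let $u$ be maximal in $\Lead(N)$ for right order. Then $u\cuteq w$.
\end{proposition}

\begin{proof}
Choose $\varphi\in N$ with $u\in\supp\varphi\subseteq[u,w_0]_L$. We show, going up a saturated right chain from $u$ to $w$, that each element $x$ of the chain satisfies
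\[
  \varphi(x)\ne0\qquad\text{and}\qquad u\cuteq x.
\]
This holds for $x=u$. Assume that it holds for $x$, say with $u=x^K$, and let $y=xs_i$ be the next element. As $u\le_L x$, we have $i\notin\Des(u)$. By~\eqref{equation.action}, the vector $\psi:=\varphi*\pi_i\in N$ satisfies $\psi(y)=\varphi(x)+\varphi(y)$.

Suppose $\psi(y)\ne0$. Choose a Bruhat-minimal element $z$ of $\supp\psi$ with $z\le_B y$; then $z\in\Lead(N)$. Since $z$ is the image under $\pi_i$ of an element of $\supp\varphi$, we have $i\in\Des(z)$ and $u\le_B z$. Applying (C2) to $u\le_B z$ and to $zs_i\le_B y$ gives
\[
  u\le_B zs_i\le_B x.
\]
As $u^K=x^K=u$, (C3) yields $(zs_i)^K=u$. Hence $u\le_R zs_i<_R z$, contradicting the maximality of $u$.

Therefore $\varphi(y)=-\varphi(x)\neq0$. By the choice of $\varphi$ this implies $u\le_L y$, and Lemma~\ref{lemma.extension} gives $u\cuteq y$.
\end{proof}

\section{The representation theory of $M(W)$}\label{section.representations}

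We now prove the theorem of Hivert, Schilling and Thi\'ery, including the dimension formula of~\cite{HST2}, and then derive their description of $\HW$.

\subsection{Simple modules}

\begin{theorem}\label{theorem.main}
Let $W$ be a finite Coxeter group and $\K$ a field.
\begin{enumerate}[(i)]
\item The modules $(S_w)_{w\in W}$ are pairwise non-isomorphic, and every simple $\K M$-module is isomorphic to one of them. Thus $M$ has exactly $|W|$ simple modules and $|W|$ indecomposable projective modules, up to isomorphism.
\item For every reduced left block $J$ of $w$, we have $S^{(w)}_J\cong S_{\lc{w}{J}}$. In particular, $S^{(w)}_\emptyset$ is the simple top $S_w$ of $T_w$.
\item The dimension of $S_w$ is the cardinality of $[1,w]_R\setminus\bigcup_{v\cuteq w,\;v\neq w}[1,v]_R$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose $S_w\cong S_v$. By Corollary~\ref{corollary.top}, $E_w$ does not annihilate $T_v$, so Lemma~\ref{lemma.E} gives some $x$ with $w\le_L x\le_R v$. Thus $w\le_B v$, and $w=v$ by symmetry.

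For completeness of the list we adapt the classical apex argument of semigroup theory (see~\cite{GMS}). Let $V$ be a simple module, and take an element of $M$ of least height that does not annihilate $V$. By Lemma~\ref{lemma.height} we may take it to be some $d_w$. Choose $\xi\in V$ with $\xi d_w\ne0$. Elements of smaller height annihilate $V$, so by Proposition~\ref{proposition.model} the linear map $T_w\to V$, $u\mapsto\xi f_u$, is a homomorphism. It is nonzero because $f_1=d_w$. Hence $V\cong S_w$. As for any finite-dimensional algebra, the indecomposable projective modules are the projective covers of the simple ones.

(ii) Put $v=\lc{w}{J}$ and $Q=\sum_{J'\supsetneq J}P^{(w)}_{J'}$. By Proposition~\ref{proposition.P} and Corollary~\ref{corollary.top}, $P^{(w)}_J$ has a unique maximal submodule $N$, with quotient $S_v$, and $N*E_v=0$. We must show that $Q=N$.

For $J'\supsetneq J$, Lemma~\ref{lemma.inclusion} and~\eqref{equation.leadP} show that $v\notin\Lead(P^{(w)}_{J'})$. So $P^{(w)}_{J'}$ is a proper submodule of $P^{(w)}_J$, and $Q\subseteq N$.

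Conversely, $\Lead(N)\subseteq[1,v]_R$ by~\eqref{equation.leadP}, and $v\notin\Lead(N)$ by Lemma~\ref{lemma.lead}. Given $x\in\Lead(N)$, choose $u\ge_R x$ maximal in $\Lead(N)$ for right order. By Proposition~\ref{proposition.key}, $u=\lc{w}{J'}$ for a reduced left block $J'$. Since $u<_R v$, Lemma~\ref{lemma.inclusion} gives $J'\supsetneq J$. Therefore
\begin{equation}\label{equation.sandwich}
  \Lead(N)\subseteq\bigcup_{J'\supsetneq J}[1,\lc{w}{J'}]_R\subseteq\Lead(Q)\subseteq\Lead(N).
\end{equation}
By Lemma~\ref{lemma.lead}, $\dim Q=\dim N$, so $Q=N$.

(iii) Take $J=\emptyset$ in~\eqref{equation.sandwich} and apply Lemma~\ref{lemma.lead}.
\end{proof}

Since its top is simple, $T_w$ is also indecomposable and a quotient of the projective cover of $S_w$, which is~\cite[Corollary~6.2]{HST1}.

\begin{example}
Take $w=4312$, the running example of~\cite{HST1}. The interval $[1,w]_R$ has $12$ elements, and the other cutting points of $w$ are $3412$, $4123$ and $1234$. The intervals below $3412$ and $4123$ have $6$ and $4$ elements and share only $1234$. So the maximal submodule of $T_w$ has dimension $9$, and $\dim S_{4312}=3$.
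\end{example}

\subsection{The $w$-biHecke algebra}

The following part of~\cite[Theorem~5.10]{HST1} was not needed above, but it follows from the same proposition.

\begin{corollary}
For $x\le_R w$ there is a largest reduced left block $J(x)$ of $w$ whose cutting point is $\ge_R x$. The image $\HW$ of $\K M$ in $\End(T_w)$ consists of all endomorphisms that stabilize every $P^{(w)}_J$. In a suitable basis of $T_w$, it is spanned by the matrix units indexed by the pairs $(x,y)$ with $J(x)\subseteq J(y)$. In particular, it is Morita equivalent to the incidence algebra of the poset of reduced left blocks of $w$.
\end{corollary}

\begin{proof}
Write $A=\HW$. By Lemma~\ref{lemma.E}, the operators $E_y$ for $y\le_R w$ are Bruhat-triangular, and the diagonal entry of $E_y$ at $x$ vanishes unless $y\le_L x$. It equals $1$ at $x=y$. So taking diagonals maps the algebra they generate onto $\K^{[1,w]_R}$, with nilpotent kernel. Lifting orthogonal idempotents yields a basis $(b_x)$ of $T_w$ such that $x$ is the Bruhat minimum of $\supp b_x$ and $A$ contains all matrices that are diagonal in this basis. It follows that $A$ is spanned by the matrix units $(x,y)$ with $b_y\in b_xA$. It also follows that a submodule $N$ is spanned by the $b_x$ that it contains. By Lemma~\ref{lemma.lead}, these are the $b_x$ with $x\in\Lead(N)$.

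Fix $x$, and choose $v\ge_R x$ maximal in $\Lead(b_xA)$. By Proposition~\ref{proposition.key}, $v=\lc{w}{J}$ for a reduced left block $J$. Both $b_x$ and $b_v$ lie in $P^{(w)}_J$, and $b_v\in b_xA$ generates $P^{(w)}_J$ because $b_v*E_v\ne0$. Hence $b_xA=P^{(w)}_J$. For any reduced left block $J'$, Lemma~\ref{lemma.inclusion} and~\eqref{equation.leadP} now give
\[
  x\le_R\lc{w}{J'}\iff b_x\in P^{(w)}_{J'}\iff P^{(w)}_J\subseteq P^{(w)}_{J'}\iff J'\subseteq J.
\]
So $J=J(x)$, and $b_y\in b_xA$ exactly when $J(x)\subseteq J(y)$. An endomorphism stabilizing every $P^{(w)}_J$ maps each $b_x$ into $b_xA$, and thus lies in $A$. Finally, $J(\lc{w}{J})=J$ for every reduced left block $J$. So $A$ is the incidence algebra of a preorder whose associated poset is that of the reduced left blocks.
\end{proof}

\begin{thebibliography}{GMS09}

\bibitem[BB05]{BB}
A.~Bj\"orner and F.~Brenti.
\emph{Combinatorics of Coxeter groups}.
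Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[GMS09]{GMS}
O.~Ganyushkin, V.~Mazorchuk, and B.~Steinberg.
On the irreducible representations of a finite semigroup.
\emph{Proc. Amer. Math. Soc.} 137 (2009), 3585--3592.

\bibitem[GP00]{GP}
M.~Geck and G.~Pfeiffer.
\emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}.
Oxford University Press, 2000.

\bibitem[HST10]{HST1}
F.~Hivert, A.~Schilling, and N.~M. Thi\'ery.
The biHecke monoid of a finite Coxeter group.
\emph{DMTCS Proc.} AN (FPSAC 2010), 307--318.
arXiv:0912.2212; statement numbers refer to the version of December 2009.

\bibitem[HST13]{HST2}
F.~Hivert, A.~Schilling, and N.~M. Thi\'ery.
The biHecke monoid of a finite Coxeter group and its representations.
\emph{Algebra Number Theory} 7 (2013), 595--671. arXiv:1012.1361.

\bibitem[HT09]{HT}
F.~Hivert and N.~M. Thi\'ery.
The Hecke group algebra of a Coxeter group and its representation theory.
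\emph{J. Algebra} 321 (2009), 2230--2258. arXiv:0711.1561.

\end{thebibliography}

\end{document}
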